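\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}

\title{Riccati feedback stabilization of a\\ Cahn--Hilliard type system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. Barbu, Colli, Gilardi and Marinoschi proved that a finite
dimensional Riccati feedback, supported in an arbitrary open set, locally
stabilizes the conserved phase field system around any stationary state that
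varies slowly enough in space. We give a short, self-contained proof for the
same controller, the same initial data and the same class of solutions. The
Riccati operator is obtained by an orthogonal projection in a space of
trajectories, with no adjoint system. A single product estimate then gives
existence, uniqueness and exponential decay for the nonlinear system. The
smallness assumption on the Laplacian of the stationary state is not needed.

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\le3$, be a smooth, bounded, connected open set and
let $\nu,l_0,\gamma_0>0$. Caginalp's conserved phase field model \cite{Cag}
couples the Cahn--Hilliard equation \cite{CH} for an order parameter $\varphi$
with a heat equation for the temperature $\theta$. With two controls $v,u$, and
with $F(\varphi)=(\varphi^2-1)^2/4$, it takes the form
\begin{align}
\varphi_t-\Delta\bigl(-\nu\Delta\varphi+F'(\varphi)-\gamma_0\theta\bigr)
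  &=1_\omega^*v &&\text{in }(0,\infty)\times\Omega,\label{s1}\\
(\theta+l_0\varphi)_t-\Delta\theta&=1_\omega^*u
  &&\text{in }(0,\infty)\times\Omega,\label{s2}\\
\partial_n\varphi=\partial_n\Delta\varphi=\partial_n\theta&=0
  &&\text{on }(0,\infty)\times\partial\Omega,\label{s3}\\
(\varphi,\theta)(0)&=(\varphi_0,\theta_0)&&\text{in }\Omega.\label{s4}
\end{align}
Here $\omega\subset\Omega$ is open, and $1_\omega^*\in C_0^\infty(\omega)$ is
nonnegative and not identically zero. Given a stationary solution
$(\varphi_\infty,\theta_\infty)$ of the system with $v=u=0$, one seeks a
feedback law that drives all nearby states to it at an exponential rate.

Barbu, Colli, Gilardi and Marinoschi \cite{BCGM} found such a law when
$\nabla\varphi_\infty$ and $\Delta\varphi_\infty$ are small. They combined
Triggiani's spectral decomposition \cite{Tri} with a linear quadratic problem
whose cost involves a strong norm of the state, in the manner of
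\cite{BT,BW}; see \cite{XXZ} for a recent use of such costs. Viscosity was
included in \cite{Mar}, and boundary controls for the linearized system were
studied in \cite{CGM}. Badra and Takahashi \cite{BaTa} give a general
stabilization theory for parabolic systems, with a feedback built from a finite
dimensional projected system. Azmi, Fritz and Rodrigues \cite{AFR} stabilize
the present model semiglobally around trajectories by an explicit feedback,
whose actuators must be spread over $\Omega$. Our purpose is to give a simple
proof of the theorem of \cite{BCGM} for its original controller.

\subsection{Main result}

\subparagraph{Functional framework.}
Let $H=L^2(\Omega)$, $V=H^1(\Omega)$, and let $A=I-\Delta$ with Neumann boundary
conditions, so that $D(A^{1/2})=V$. The symbol $\Delta$ also denotes the
extension $I-A$ to the whole scale $D(A^s)$, $s\in\RR$, where
$D(A^{-s})=D(A^s)'$. We set
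\[
X_s=D(A^{s/2})\times D(A^{s/4}),\qquad
\|(y,z)\|_s^2=\|A^{s/2}y\|_H^2+\|A^{s/4}z\|_H^2 .
\]
The scalar product of $X_s$ is $(\cdot,\cdot)_s$, and
$\langle\cdot,\cdot\rangle$ is the pairing of $X_{-1}$ with $X_1$ that extends
$(\cdot,\cdot)_0$. Solutions are sought in the spaces
\[
E_T=L^2(0,T;X_3)\cap W^{1,2}(0,T;X_{-1}),\qquad 0<T\le\infty .
\]

Fix a stationary solution with $\varphi_\infty\in W^{1,\infty}(\Omega)$. Let $m$
be the mean value of $\varphi_\infty^2$, and put
\begin{gather*}
M=\|\varphi_\infty\|_{L^\infty},\qquad \chi=\|\nabla\varphi_\infty\|_{L^\infty},\\
\alpha_0=\sqrt{\gamma_0/l_0},\qquad \gamma=\sqrt{\gamma_0l_0},\qquad
F_l=3m-1+\gamma^2 .
\end{gather*}
The following unknown and the operators $\cA$, $B$, $R$ are those of
\cite{BCGM}. Let
\begin{equation}\label{Y}
Y=(y,z)=\bigl(\varphi-\varphi_\infty,\
\alpha_0(\theta-\theta_\infty)+\alpha_0l_0(\varphi-\varphi_\infty)\bigr),
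\end{equation}
with initial value $Y_0$, and let
\[
\cA=\begin{bmatrix}\nu\Delta^2-F_l\Delta&\gamma\Delta\\
\gamma\Delta&-\Delta\end{bmatrix}.
\]
As we check in Section~2, $X_0$ has an orthonormal basis $(e_i)$ of
eigenvectors of $\cA$, with eigenvalues
$\lambda_1\le\dots\le\lambda_N\le0<\lambda_{N+1}\le\cdots$. The control
operator $B:\RR^N\to X_1$ and its adjoint $B^*:X_{-1}\to\RR^N$ are
\[
BW=1_\omega^*\sum_{i=1}^Nw_ie_i,\qquad
B^*p=\bigl(\langle p,1_\omega^*e_i\rangle\bigr)_{i=1}^N .
\]
Finally, $R$ is the symmetric operator associated with the optimal cost
\begin{equation}\label{cost}
\langle RY_0,Y_0\rangle=\min\Bigl\{\int_0^\infty\bigl(\|Y\|_3^2+|W|^2\bigr)dt
\;:\;Y'+\cA Y=BW,\ Y(0)=Y_0\Bigr\}.
\end{equation}

\begin{theorem}\label{main}
There are positive constants $\chi_0,\rho,k,C_P$, depending only on $\Omega$,
$1_\omega^*$, $\nu$, $l_0$, $\gamma_0$ and $M$, with the following properties
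whenever $\chi\le\chi_0$.

{\rm(a)} Formula \eqref{cost} defines a symmetric coercive operator
$R\in\cL(X_1,X_{-1})$. It is the only symmetric nonnegative solution in
$\cL(X_1,X_{-1})$ of the Riccati equation
\begin{equation}\label{ric}
2\langle RY,\cA Y\rangle+|B^*RY|^2=\|Y\|_3^2
\qquad\text{for all }Y\in X_3\text{ with }\cA Y\in X_1 .
\end{equation}

{\rm(b)} If $(\varphi_0,\theta_0)\in D(A^{1/2})\times D(A^{1/4})$ and
$\|Y_0\|_1\le\rho$, then system \eqref{s1}--\eqref{s4} with the feedback
\begin{equation}\label{law}
1_\omega^*\,(v,\alpha_0u)=-BB^*RY
\end{equation}
has exactly one solution such that $Y\in E_T$ for every finite $T$. Moreover,
$Y\in E_\infty\cap C([0,\infty);X_1)$ and
\begin{equation}\label{decay}
\|Y(t)\|_1\le C_Pe^{-kt}\|Y_0\|_1\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{corollary}
The feedback \eqref{law} stabilizes every constant stationary solution, locally
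and exponentially.
\end{corollary}

Theorem~\ref{main} contains \cite[Theorem 3.1]{BCGM}, which assumes
$\chi+\|\Delta\varphi_\infty\|_{L^\infty}\le\chi_0$, and its restatement
\cite[Theorem 1.1]{BCGM}. In the latter, the regularity class has to be read for
the deviation $Y$, since a nonzero stationary state is not square integrable in
time. As in \cite[Section 2.2]{BCGM}, $R$ maps $X_1$ to its dual, and the
Riccati equation is an identity between quadratic forms. By density,
\eqref{ric} holds on all of $X_3$ once its first term is extended by continuity.

\subsection{Preliminaries and outline of the proof}

Put $g=3(\varphi_\infty^2-m)$. Then
\[
F'(\varphi_\infty+y)-F'(\varphi_\infty)=(3m-1)y+gy+3\varphi_\infty y^2+y^3,
\qquad\gamma_0(\theta-\theta_\infty)=\gamma z-\gamma^2y .
\]
Subtract the stationary equations from \eqref{s1}--\eqref{s2} and multiply the
second difference by $\alpha_0$. With a feedback
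$1_\omega^*(v,\alpha_0u)=-KY$, the system becomes
\begin{equation}\label{cl}
Y'+(\cA+K)Y=\cG(Y),\qquad Y(0)=Y_0,
\end{equation}
where
\[
\cG(Y)=\bigl(\Delta(gy+3\varphi_\infty y^2+y^3),\,0\bigr).
\]
Equation \eqref{cl} is understood in $X_{-1}$, and so includes the boundary
conditions. The proof has three parts.

(i) Inverting a Gram matrix gives an explicit stabilizing feedback for the
linear system (Proposition~\ref{explicit}). The invertibility argument is taken
from \cite{BCGM}. The feedback is an oblique projection, a device used for
instance in \cite{KR}.

(ii) The optimal pairs in \eqref{cost} form an orthogonal complement in a
Hilbert space of trajectories. This view is known in linear quadratic theory;
see \cite{OS}. It yields one identity, \eqref{key}, from which we read off both
the feedback law and \eqref{ric} (Propositions~\ref{value} and \ref{feedback}).

(iii) We estimate $\cG$ in $X_{-1}$, so the Laplacian is never expanded. A
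contraction on a fixed interval $[0,T]$ then produces a solution whose norm is
halved at time $T$ (Theorem~\ref{nonlinear}). This is the usual mechanism of
linearized stability \cite{Hen}, and $T$ is chosen as in the proof of Datko's
theorem \cite{Dat}.

The main saving is that the nonlinear equation is never tested with $RY$. In
\cite{BCGM} that step requires $R\in\cL(X_2,X_0)$, which is proved through
higher order estimates and an adjoint system. We need neither of these. We also
avoid Schauder's theorem and the separate energy computations for uniqueness
and decay.

\subparagraph{Notation.}
The letters $c,C,C_1$ denote positive constants that depend only on the
quantities listed in Theorem~\ref{main}. We assume throughout that
$\chi\le\chi_1$, where $\chi_1\in(0,1]$ is given by Lemma~\ref{uniform} in the
Appendix. That lemma serves only to make the constants depend on
$\varphi_\infty$ through $M$ alone. Since $\Omega$ is smooth and connected, the
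oscillation of $\varphi_\infty$ is at most $C\chi$. Therefore
\begin{equation}\label{g}
0\le M^2-m\le C\chi,\qquad \|g\|_{W^{1,\infty}}\le C\chi .
\end{equation}

\subparagraph{Tools.}
The norms $\|\cdot\|_s$ increase with $s$, and H\"older's inequality for
eigenfunction expansions gives
\begin{equation}\label{interp}
\|Y\|_2\le\|Y\|_0^{1/3}\|Y\|_3^{2/3},\qquad \|Y\|_2^2\le\|Y\|_1\|Y\|_3 .
\end{equation}
For $d\le3$ we have $D(A)\subset W^{1,4}\subset L^\infty$ and $V\subset L^4$. By
the product rule, $W^{1,4}$ is an algebra and
\begin{equation}\label{prod}
\|qw\|_V\le C\|q\|_{W^{1,4}}\|w\|_V .
\end{equation}

Since $|(Y,Z)_1|\le\|Y\|_{-1}\|Z\|_3$, the product $(\cdot,\cdot)_1$ extends to
$X_{-1}\times X_3$, and it makes $X_3\subset X_1\subset X_{-1}$ a Hilbert
triple. We use two standard facts about such triples
\cite[Chapters 1 and 3]{LM}.

First, every $Y\in E_T$ is continuous with values in $X_1$, and
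$\frac{d}{dt}\|Y\|_1^2=2(Y',Y)_1$. Thus $E_T$ is a Banach space with the norm
\[
\|Y\|_{E_T}^2=\sup_{0\le t<T}\|Y(t)\|_1^2
+\int_0^T\bigl(\|Y\|_3^2+\|Y'\|_{-1}^2\bigr)dt .
\]
Such functions on adjacent intervals can be joined when their values at the
common endpoint agree. If $Y\in E_\infty$, then $\|Y(t)\|_1\to0$ and
\begin{equation}\label{trace}
\sup_{t\ge0}\|Y(t)\|_1^2\le\int_0^\infty\bigl(\|Y\|_3^2+\|Y'\|_{-1}^2\bigr)dt .
\end{equation}

Second, we use Lions' theorem. Let $T<\infty$, and let $L\in\cL(X_3,X_{-1})$
satisfy $(LY,Y)_1\ge\alpha\|Y\|_3^2-\beta\|Y\|_1^2$ with $\alpha>0$. For
$Y_0\in X_1$ and $f\in L^2(0,T;X_{-1})$, the problem $Y'+LY=f$, $Y(0)=Y_0$ has a
unique solution in $E_T$. The norm of the map $(Y_0,f)\mapsto Y$ is bounded in
terms of $\alpha$, $\beta$, $\|L\|$ and $T$.

\section{Stabilization of the linear system}

Let $(\zeta_j)_{j\ge0}$ be an orthonormal basis of $H$ made of Neumann
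eigenfunctions, $-\Delta\zeta_j=\mu_j\zeta_j$, with $0=\mu_0<\mu_1\le\cdots$. On
the plane $\zeta_j\RR^2$ the operator $\cA$ acts as the symmetric matrix
\begin{equation}\label{block}
\mu_j\begin{bmatrix}\nu\mu_j+F_l&-\gamma\\-\gamma&1\end{bmatrix}.
\end{equation}
Its eigenvalues are at least $\mu_j/2$ once $\nu\mu_j+F_l\ge2\gamma^2+\frac12$.
Diagonalizing these matrices gives the basis $(e_i)$ and shows that
$\lambda_i\to\infty$. The $e_i$ are real analytic in $\Omega$, because
$\zeta_j(x)e^{s\sqrt{\mu_j}}$ is harmonic in $(x,s)$.

\subsection{An explicit finite dimensional controller}

\begin{proposition}\label{wp}
We have $\|\cA Y\|_{-1}\le C\|Y\|_3$ and
\begin{equation}\label{gar}
(\cA Y,Y)_1\ge c\|Y\|_3^2-C\|Y\|_0^2\qquad\text{for all }Y\in X_3 .
\end{equation}
Let $K\in\cL(X_1)$, $T<\infty$, $Y_0\in X_1$ and $f\in L^2(0,T;X_{-1})$. Then
\begin{equation}\label{lin}
Y'+(\cA+K)Y=f,\qquad Y(0)=Y_0
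\end{equation}
has a unique solution in $E_T$, and
\begin{equation}\label{linest}
\|Y\|_{E_t}\le C_T\bigl(\|Y_0\|_1+\|f\|_{L^2(0,t;X_{-1})}\bigr),
\qquad 0<t\le T .
\end{equation}
The constant $C_T$ depends also on $T$ and on a bound for $\|K\|$.
\end{proposition}

\begin{proof}
Write $\cA Y=(\nu A^2y,Az)+\cA_1Y$, where
\[
\cA_1Y=\bigl((F_l-2\nu)Ay+(\nu-F_l)y+\gamma\Delta z,\ \gamma\Delta y-z\bigr).
\]
The operator $\cA_1$ is bounded from $X_2=D(A)\times V$ to
$V'\times H\subset X_{-1}$. This gives the first bound, and also
\[
(\cA Y,Y)_1\ge\min\{\nu,1\}\|Y\|_3^2-C\|Y\|_2\|Y\|_3 .
\]
Now \eqref{gar} follows from \eqref{interp} and Young's inequality, and Lions'
theorem applies to $\cA+K$. To get \eqref{linest} for $t<T$, replace $f$ by
zero on $(t,T)$.
\end{proof}

We say that $K$ is \emph{stabilizing with constant $C_0$} if
$\|K\|_{\cL(X_1)}\le C_0$ and all solutions of \eqref{lin} with $f=0$ satisfy
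\begin{equation}\label{stab}
\|Y\|_{E_\infty}\le C_0\|Y_0\|_1 .
\end{equation}
Necessarily $C_0\ge1$. Set
\[
PY=\bigl((Y,e_i)_0\bigr)_{i=1}^N,\qquad
D=PB=\Bigl[\int_\Omega1_\omega^*\,e_i\cdot e_j\,dx\Bigr]_{i,j=1}^N,\qquad
\kappa=1-\lambda_1 .
\]
The matrix $D$ is positive definite, whatever the value of $F_l$. Indeed,
$DW\cdot W=\int_\Omega1_\omega^*|\sum w_ie_i|^2dx$. If this is zero, the
analytic function $\sum w_ie_i$ vanishes on an open set, hence on $\Omega$, and
$W=0$. By Lemma~\ref{uniform}, the numbers $\kappa$, $1/\lambda_{N+1}$, $\|B\|$
and $\|D^{-1}\|$ are at most $C$.

\begin{proposition}\label{explicit}
The operator $K_0=\kappa BD^{-1}P$ is stabilizing with a constant $C$.
\end{proposition}

\begin{proof}
Let $Y$ solve \eqref{lin} with $K=K_0$ and $f=0$. Then $Y'+\cA Y=BW$ with
$W=-\kappa D^{-1}PY$. The coefficients $\xi_i=(Y,e_i)_0$ satisfy
$\xi_i'+\lambda_i\xi_i=(BW,e_i)_0$. For $i\le N$ the right-hand side equals
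$-\kappa\xi_i$, and $\lambda_i+\kappa\ge1$. Hence
\[
|PY(t)|+|W(t)|\le Ce^{-t}\|Y_0\|_0 .
\]
For the other modes, variation of constants gives
\[
\Bigl(\sum_{i>N}\xi_i(t)^2\Bigr)^{1/2}\le e^{-\lambda_{N+1}t}\|Y_0\|_0
+\int_0^te^{-\lambda_{N+1}(t-s)}\|BW(s)\|_0\,ds .
\]
Thus $\int_0^\infty(\|Y\|_0^2+|W|^2)\,dt\le C\|Y_0\|_0^2$. By \eqref{gar} and
Young's inequality,
\[
\frac{d}{dt}\|Y\|_1^2+c\|Y\|_3^2\le C\bigl(\|Y\|_0^2+|W|^2\bigr).
\]
Integrating, and estimating $Y'$ from the equation, we obtain \eqref{stab}.
\end{proof}

\subsection{The Riccati feedback}

Consider the space of trajectories
\[
\cT=\bigl\{(Y,W)\in E_\infty\times L^2(0,\infty;\RR^N):\ Y'+\cA Y=BW\bigr\}
\]
with the scalar product
\[
\bigl((Y,W),(Z,U)\bigr)_\cT=\int_0^\infty\bigl((Y,Z)_3+W\cdot U\bigr)dt .
\]
The equation gives $\|Y'\|_{-1}\le C(\|Y\|_3+|W|)$. So $\cT$ consists exactly of
the pairs of finite cost in \eqref{cost}, and by \eqref{trace},
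\begin{equation}\label{equiv}
\|Y(0)\|_1\le\|Y\|_{E_\infty}\le C\|(Y,W)\|_\cT .
\end{equation}
Since $\cT$ is closed in $E_\infty\times L^2$, it follows that $\cT$ is a
Hilbert space and that $\cT_0=\{(Y,W)\in\cT:Y(0)=0\}$ is a closed subspace. We
call the elements of $\cT_0^\perp$ \emph{optimal pairs}.

\begin{proposition}\label{value}
Each $Y_0\in X_1$ is the initial value of exactly one optimal pair, and this
pair attains the minimum in \eqref{cost}. The symmetric operator
$R\in\cL(X_1,X_{-1})$ is well defined, and
\begin{equation}\label{bounds}
c\|Y_0\|_1^2\le\langle RY_0,Y_0\rangle\le C\|Y_0\|_1^2 .
\end{equation}
If $(Y,W)$ is optimal and $t\ge0$, then $(Y,W)(t+\cdot)$ is optimal, and
\begin{equation}\label{key}
\langle RY(t),Z(t)\rangle=\int_t^\infty\bigl((Y,Z)_3+W\cdot U\bigr)ds
\qquad\text{for all }(Z,U)\in\cT .
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{explicit} provides a pair in $\cT$ that starts at $Y_0$ and has
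norm at most $C\|Y_0\|_1$. The pairs starting at $Y_0$ therefore form a coset
of $\cT_0$. This coset meets $\cT_0^\perp$ in a single point $\Sigma Y_0$, which
is its element of least norm and depends linearly on $Y_0$. Define
\[
\langle RY_0,Z_0\rangle=(\Sigma Y_0,\Sigma Z_0)_\cT .
\]
Then \eqref{cost} and the upper bound in \eqref{bounds} hold. The lower bound
follows from \eqref{equiv}. Since $(Z,U)-\Sigma Z(0)\in\cT_0$, we also have
\eqref{key} for $t=0$.

An element of $\cT_0$, delayed by $t$ and extended by zero on $[0,t]$, still
belongs to $\cT_0$, and so is orthogonal to $(Y,W)$. This says that
$(Y,W)(t+\cdot)\in\cT_0^\perp$. The case $t=0$, applied to the shifted pairs,
now gives \eqref{key}.
\end{proof}

\begin{proposition}\label{feedback}
Every optimal pair satisfies $W=-B^*RY$ almost everywhere. The operator
$K=BB^*R$ is stabilizing with a constant $C$, and $R$ satisfies \eqref{ric}.
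\end{proposition}

\begin{proof}
\emph{Step 1. The feedback law.}
Fix $w\in\RR^N$, and let $\eta\in E_1$ solve $\eta'+\cA\eta=0$, $\eta(0)=Bw$.
The function $Z(s)=\int_0^s\eta$ belongs to $C([0,1];X_3)\cap C^1([0,1];X_1)$
and satisfies
\[
Z'+\cA Z=Bw,\qquad Z(0)=0,\qquad Z'(0)=Bw .
\]
Continuing $(Z,w)$ after time $1$ by $\Sigma Z(1)$, we obtain an element of
$\cT$. Apply \eqref{key} to this element and to the optimal pair
$(Y,W)(t+\cdot)$, at the times $0$ and $h\le1$. Subtraction gives
\[
\Bigl\langle RY(t+h),\frac{Z(h)}h\Bigr\rangle
=-\frac1h\int_0^h\bigl((Y(t+s),Z(s))_3+W(t+s)\cdot w\bigr)ds .
\]
Let $t$ be a Lebesgue point of $\|Y\|_3$ and of $W$, and let $h\to0$. Since
$\|Z(s)\|_3\to0$ as $s\to0$, we get $\langle RY(t),Bw\rangle=-W(t)\cdot w$. As
$w$ is arbitrary, $W(t)=-B^*RY(t)$.

By \eqref{bounds}, $\|K\|_{\cL(X_1)}\le C$. By the uniqueness in
Proposition~\ref{wp}, the solution of $Y'+(\cA+K)Y=0$, $Y(0)=Y_0$ is therefore
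the first component of $\Sigma Y_0$. So \eqref{stab} follows from \eqref{equiv}
and \eqref{bounds}.

\smallskip
\emph{Step 2. The Riccati equation.}
Let $Y_0\in X_3$ with $\cA Y_0\in X_1$, and let $\eta$ solve
$\eta'+(\cA+K)\eta=0$, $\eta(0)=-(\cA+K)Y_0$. Then $Y(t)=Y_0+\int_0^t\eta$ solves
$Y'+(\cA+K)Y=0$, so $(Y,-B^*RY)$ is optimal. Moreover, $Y$ is continuous in
$X_3$ and of class $C^1$ in $X_1$. Take both pairs in \eqref{key} equal to this
one, and differentiate at $t=0$:
\[
-2\langle RY_0,\cA Y_0\rangle-2|B^*RY_0|^2=-\|Y_0\|_3^2-|B^*RY_0|^2 .
\]
This is \eqref{ric}.
\end{proof}

\section{Stabilization of the nonlinear system}

From now on, the only property of the feedback that we use is that it is
stabilizing.

\begin{theorem}\label{nonlinear}
Given $C_0\ge1$, put $T=16C_0^4$. There are $\chi_0\in(0,\chi_1]$ and $\rho>0$,
depending only on $C_0$ and the quantities listed in Theorem~\ref{main}, with
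the following property. If $\chi\le\chi_0$, $K$ is stabilizing with constant
$C_0$, and $\|Y_0\|_1\le\rho$, then \eqref{cl} has a solution $Y\in E_\infty$
with
\begin{equation}\label{rate}
\|Y(t)\|_1\le4C_0\,2^{-t/T}\|Y_0\|_1\qquad\text{for all }t\ge0 .
\end{equation}
For every finite $\tau>0$, it is the only solution in $E_\tau$.
\end{theorem}

\begin{proof}
\emph{Step 1. The nonlinear term.}
For $Y,\tilde Y\in X_2$ we have
$\cG(Y)-\cG(\tilde Y)=\bigl(\Delta(q\,(y-\tilde y)),0\bigr)$, where
\[
q=g+3\varphi_\infty(y+\tilde y)+y^2+y\tilde y+\tilde y^2 .
\]
Put $a=\|Y\|_2+\|\tilde Y\|_2$. By \eqref{g}, and since $W^{1,4}$ is an algebra
containing $D(A)$, we have $\|q\|_{W^{1,4}}\le C(\chi+a+a^2)$. As
$\Delta\in\cL(V,V')$, inequality \eqref{prod} yields
\begin{equation}\label{lip}
\|\cG(Y)-\cG(\tilde Y)\|_{-1}\le b\,\|Y-\tilde Y\|_1,\qquad
b=C_1(\chi+a+a^2).
\end{equation}
Now let $Y,\tilde Y\in E_\tau$ and $r=\|Y\|_{E_\tau}+\|\tilde Y\|_{E_\tau}$. By
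\eqref{interp}, the norms of $a$ in $L^2(0,\tau)$ and in $L^4(0,\tau)$ are at
most $r$. Hence
\begin{equation}\label{b}
\|b\|_{L^2(0,\tau)}\le C_1\bigl(\chi\sqrt\tau+r+r^2\bigr).
\end{equation}
Since $\cG(0)=0$, it follows that $\cG$ maps $E_\tau$ into $L^2(0,\tau;X_{-1})$.

\smallskip
\emph{Step 2. Existence on $[0,T]$.}
Choose $\chi_0\le\chi_1$ and $\rho$ so small that
\[
C_TC_1\bigl(\chi_0\sqrt T+4C_0\rho+16C_0^2\rho^2\bigr)\le\frac1{8C_0}.
\]
For $Y\in E_T$, let $\Psi(Y)$ be the solution of \eqref{lin} with $f=\cG(Y)$.
Let $S$ be the closed ball of $E_T$ with center $0$ and radius $2C_0\|Y_0\|_1$.
By \eqref{linest}, \eqref{lip} and \eqref{b}, the map $\Psi$ is Lipschitz on $S$
with constant $1/(8C_0)$. In particular, with $Z=\Psi(0)$,
\begin{equation}\label{close}
\|\Psi(Y)-Z\|_{E_T}\le\tfrac14\|Y_0\|_1\qquad\text{for }Y\in S .
\end{equation}
By \eqref{stab}, $\|Z\|_{E_T}\le C_0\|Y_0\|_1$. So $\Psi$ is a contraction of
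$S$ into itself, and its fixed point $Y$ solves \eqref{cl} on $[0,T]$.

\smallskip
\emph{Step 3. Continuation and decay.}
Applying \eqref{stab} from time $t$, we get $\|Z(T)\|_1\le C_0\|Z(t)\|_1$ for
$0\le t\le T$. Therefore
\[
T\|Z(T)\|_1^2\le C_0^2\int_0^T\|Z(t)\|_1^2\,dt\le C_0^4\|Y_0\|_1^2,
\]
that is, $\|Z(T)\|_1\le\frac14\|Y_0\|_1$. Together with \eqref{close}, this gives
\[
\|Y(T)\|_1\le\tfrac12\|Y_0\|_1 .
\]
We can thus repeat Step 2 from $Y(T)$, then from $Y(2T)$, and so on. The
resulting global solution satisfies
\[
\|Y(nT+\cdot)\|_{E_T}\le2C_0\,2^{-n}\|Y_0\|_1,\qquad n=0,1,2,\dots,
\]
which implies both $Y\in E_\infty$ and \eqref{rate}.

\smallskip
\emph{Step 4. Uniqueness.}
Let $Y,\tilde Y\in E_\tau$ be two solutions of \eqref{cl}, of any size. By
\eqref{linest} and \eqref{lip},
\[
\|Y(t)-\tilde Y(t)\|_1^2\le C_\tau^2\int_0^tb^2\,\|Y-\tilde Y\|_1^2\,ds,
\qquad 0\le t\le\tau .
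\]
Since $b^2\in L^1(0,\tau)$ by \eqref{b}, Gronwall's lemma gives $Y=\tilde Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{value} and \ref{feedback} give part (a), except for the
uniqueness statement, which is Lemma~\ref{unique} and is not used elsewhere.
Part (b) is Theorem~\ref{nonlinear} for $K=BB^*R$, with the constant $C_0$
provided by Proposition~\ref{feedback}. One can take $C_P=4C_0$ and
$k=(\log2)/(16C_0^4)$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.1]{BCGM}, the right-hand side of \eqref{decay} is written
with the norm of $(\varphi_0,\theta_0)$. That form also follows, because
$\|Y_0\|_1\le C\|(\varphi_0,\theta_0)\|_1$. This inequality is clear if the
stationary state is zero. Otherwise, decrease $\rho$ until $\|Y_0\|_1\le\rho$
implies
$\|(\varphi_0,\theta_0)\|_1\ge\frac12\|(\varphi_\infty,\theta_\infty)\|_1\ge\rho$.
\end{remark}

\begin{remark}
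Theorem~\ref{nonlinear} also applies to the explicit feedback $K_0$, which uses
the same $N$ actuators. If any finite dimensional controller supported in
$\omega$ is acceptable, Section~2.2 can be skipped.
\end{remark}

\section{Appendix}

\begin{lemma}\label{uniform}
There are $\chi_1\in(0,1]$ and $C$, depending only on the quantities listed in
Theorem~\ref{main}, such that $\chi\le\chi_1$ implies
\[
|\lambda_1|+\lambda_{N+1}^{-1}+\|B\|_{\cL(\RR^N,X_1)}+\|D^{-1}\|\le C .
\]
\end{lemma}

\begin{proof}
Regard $F_l$ as a parameter and put $F_*=3M^2-1+\gamma^2$. The matrix
\eqref{block} is zero for $j=0$. For $j\ge1$ its eigenvalues are simple. Exactly
one of them is nonpositive if $\nu\mu_j\le\gamma^2-F_l$, and none is otherwise.
Since the $\mu_j$ are discrete and this inequality is not strict, the set of
such $j$ is constant for $F_l$ in some interval $[F_*-\delta,F_*]$, $\delta>0$.

On this compact interval $N$ is constant. The eigenvectors $e_1,\dots,e_N$,
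suitably ordered, can be chosen to vary continuously in a fixed finite
dimensional space. The four quantities in the statement do not depend on the
choice of this basis. They are finite and continuous in $F_l$, hence bounded.
By \eqref{g}, $F_l\in[F_*-\delta,F_*]$ when $\chi$ is small.
\end{proof}

\begin{lemma}\label{unique}
If $Q\in\cL(X_1,X_{-1})$ is a symmetric nonnegative solution of \eqref{ric},
then $Q=R$.
\end{lemma}

\begin{proof}
We use the classical completion of the square. Let $Y\in E_T$ solve
$Y'+\cA Y=BW$, $Y(0)=Y_0$, with $W\in L^2(0,T;\RR^N)$. Let $\Pi_n$ be the
projection of both components onto the span of $\zeta_0,\dots,\zeta_n$. It
commutes with $\cA$ and tends strongly to the identity in every $X_s$. For
$Y_n=\Pi_nY$, equation \eqref{ric} gives
\[
\frac{d}{dt}\langle QY_n,Y_n\rangle
=|B^*QY_n|^2-\|Y_n\|_3^2+2\langle QY_n,\Pi_nBW\rangle .
\]
Integrating and letting $n\to\infty$, we find
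\[
\langle QY(T),Y(T)\rangle+\int_0^T\bigl(\|Y\|_3^2+|W|^2\bigr)dt
=\langle QY_0,Y_0\rangle+\int_0^T|W+B^*QY|^2dt .
\]
Now let $T\to\infty$. The choice $(Y,W)=\Sigma Y_0$ gives $R\ge Q$, since
$Y(T)\to0$ in $X_1$. The choice $W=-B^*QY$, allowed by Proposition~\ref{wp},
gives a pair of cost at most $\langle QY_0,Y_0\rangle$. Hence $R\le Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFR} B. Azmi, M. Fritz, S. S. Rodrigues, Stabilization to trajectories
of nonisothermal Cahn--Hilliard equations, arXiv:2411.04018.

\bibitem{BaTa} M. Badra, T. Takahashi, On the Fattorini criterion for
approximate controllability and stabilizability of parabolic systems,
\emph{ESAIM Control Optim. Calc. Var.} 20 (2014), 924--956.

\bibitem{BCGM} V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, Feedback
stabilization of the Cahn--Hilliard type system for phase separation,
\emph{J. Differential Equations} 262 (2017), 2286--2334. Statement numbers refer
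to arXiv:1606.09230.

\bibitem{BT} V. Barbu, R. Triggiani, Internal stabilization of Navier--Stokes
equations with finite-dimensional controllers, \emph{Indiana Univ. Math. J.} 53
(2004), 1443--1494.

\bibitem{BW} V. Barbu, G. Wang, Internal stabilization of semilinear parabolic
systems, \emph{J. Math. Anal. Appl.} 285 (2003), 387--407.

\bibitem{Cag} G. Caginalp, Conserved-phase field system: implications for
kinetic undercooling, \emph{Phys. Rev. B} 38 (1988), 789--791.

\bibitem{CH} J. W. Cahn, J. E. Hilliard, Free energy of a nonuniform system.
I. Interfacial free energy, \emph{J. Chem. Phys.} 28 (1958), 258--267.

\bibitem{CGM} P. Colli, G. Gilardi, I. Munteanu, Stabilization of a linearized
Cahn--Hilliard system for phase separation by proportional boundary feedbacks,
arXiv:1811.12662.

\bibitem{Dat} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space,
\emph{J. Math. Anal. Appl.} 32 (1970), 610--616.

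\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KR} K. Kunisch, S. S. Rodrigues, Explicit exponential stabilization of
nonautonomous linear parabolic-like systems by a finite number of internal
actuators, \emph{ESAIM Control Optim. Calc. Var.} 25 (2019), article 67.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value
Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{Mar} G. Marinoschi, Internal feedback stabilization of a
Cahn--Hilliard system with viscosity effects, \emph{Pure Appl. Funct. Anal.} 3
(2018), 107--135.

\bibitem{OS} M. R. Opmeer, O. J. Staffans, Optimal control on the doubly
infinite continuous time axis and coprime factorizations, \emph{SIAM J. Control
Optim.} 52 (2014), 1958--2007.

\bibitem{Tri} R. Triggiani, On the stabilizability problem in Banach space,
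\emph{J. Math. Anal. Appl.} 52 (1975), 383--403.

\bibitem{XXZ} S. Xiang, Y. Xiao, C. Zhang, Quantitative rapid stabilization for
parabolic equations via the linear quadratic theory, arXiv:2606.09063.

\end{thebibliography}

\end{document}
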